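\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ot}{\otimes}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\der}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\title[Faithfulness in affine type $A$ by ping-pong]{Faithfulness of the categorical action of the extended braid group of affine type $A$ by ping-pong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gadbled, Thiel and Wagner lifted a two-parameter homological representation of the extended braid group of affine type $A$ to a faithful action on a homotopy category of trigraded projective modules. We give a short proof of their theorem. Instead of comparing complexes with curves, we order them by means of morphisms with perfect cone, and let a free normal subgroup play ping-pong on intervals.
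\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Khovanov and Seidel \cite{KS} lifted the Burau representation to an action of the braid group on complexes of projective modules over a zigzag algebra, and showed that the lift is faithful. They attach a complex to each arc in a punctured disk and identify dimensions of morphism spaces with intersection numbers. Gadbled, Thiel and Wagner \cite{GTW} carried this method over to the extended braid group of affine type $A$. Their proof needs trigraded curves, normal forms, a classification of the local pieces of a curve, and the case-by-case comparison of \cite{KS} between twisting a curve and twisting a complex. We prove their theorem without any of these.

Several neighbouring results are known. Ishii, Ueda and Uehara \cite{IUU} treat the non-extended affine group, using mirror symmetry in characteristic two and a lifting argument. Heng and Nge \cite{HN} use curves for a zigzag algebra of type $B$. In the finite types $ADE$ there are algebraic proofs, starting with the Garside-theoretic one of Brav and Thomas \cite{BT}; see also \cite{LQ,NV}. A recent preprint \cite{OAI} computes stabilizers in categorical actions of arbitrary Artin groups. It works over algebras with additional vertices and develops a theory of layers and harmonic heights for that purpose.

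Our proof rests on one definition. For two bounded complexes of modules, not necessarily projective, write $X\preceq Y$ if some morphism from $X$ to a shift of $Y$ has a perfect cone. The group preserves this preorder for formal reasons. Some modules of rank two form a strictly increasing chain, along which the generators move by one step. This is enough to run a ping-pong argument, so we never have to describe the image of an object under a general braid. We obtain the main theorem of \cite{GTW}, for the same algebra and the same functors.

\begin{thm*}
Let $n\geq 3$, let $R_n$ be the trigraded zigzag algebra of the $n$-cycle, and let $\cat_n$ be the bounded homotopy category of finitely generated trigraded projective $R_n$-modules.
\begin{itemize}
\item The extended affine type $A$ braid group acts weakly on $\cat_n$ by exact functors.
\item The action is faithful. In fact, a braid which fixes each indecomposable projective module up to isomorphism is trivial.
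\item On the Grothendieck group, the action is the two-parameter representation on the first homology of a $\Z^2$-cover of the punctured disk.
\end{itemize}
\end{thm*}

Apart from standard homological algebra, the only result quoted in the proof of faithfulness is Artin's theorem that the ordinary braid group acts faithfully on a free group. We bypass, and do not reprove, the formula of \cite{GTW} relating morphism spaces to trigraded intersection numbers.

Several ingredients are borrowed. Testing faithfulness on a normal subgroup is a classical device for the Burau representation \cite{Bir,Lon}, and the free normal subgroup used here is well known \cite{CP}. Ping-pong was applied to free groups of spherical twists by Keating \cite{Kea} and Licata \cite{Lic}, with sets defined by dimensions or by gradings. Our preorder is modelled on the left-to-right ordering of arcs \cite{FGRRW,SW}, and Queffelec \cite{Que} discusses how to read the ordering of braids from spherical objects. The modules of rank two are the familiar standard modules, whose analogues in finite type $A$ appear in \cite{AGW}. What we add is the ordering by perfect cones and its use for ping-pong.

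Sections~\ref{sec:groups} to~\ref{sec:action} set up the group, the homological representation and the categorical action. The results there are known from \cite{CP,GTW,KS}, and we prove them for completeness. The new argument occupies the last two sections: Section~\ref{sec:pingpong} gives a criterion for an action on an ordered set to be faithful, and Section~\ref{sec:order} checks it.

\section{Braid groups}\label{sec:groups}

Throughout, $n\geq3$ and $\equiv$ denotes congruence modulo $n$.

\subsection{Generators and relations}

Let $G$ be the extended braid group of affine type $A$. It has generators $\rho$ and $\sigma_i$, where $i$ is read modulo $n$, and relations
\[
\sigma_i\sigma_j=\sigma_j\sigma_i\quad(j\not\equiv i\pm1),\qquad
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad
\rho\sigma_i\rho^{-1}=\sigma_{i+1}.
\]
Let $B$ be the subgroup generated by $\sigma_1,\dots,\sigma_{n-1}$.

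\subsection{A normal subgroup}

Put
\[
\delta=\sigma_{n-1}\cdots\sigma_2\sigma_1,\qquad x_1=\rho\delta,\qquad x_{j+1}=\rho x_j\rho^{-1}\quad(j\in\Z).
\]
Since $\rho^n$ is central, $x_{j+n}=x_j$. Let $N$ be the subgroup generated by $x_1,\dots,x_n$.

\begin{lem}\label{lem:conj}
We have
\[
\sigma_ix_i\sigma_i^{-1}=x_{i+1},\qquad
\sigma_ix_{i+1}\sigma_i^{-1}=x_{i+1}x_ix_{i+1}^{-1},\qquad
\sigma_ix_j\sigma_i^{-1}=x_j\quad(j\not\equiv i,i+1).
\]
The subgroup $N$ is normal, and $G=NB$.
\end{lem}

\begin{proof}
Conjugation by $\rho$ lets us translate all indices. The first formula comes from $\sigma_1x_1=\rho(\sigma_n\cdots\sigma_2)\sigma_1=x_2\sigma_1$. For $2\leq i\leq n-1$ the braid relations give $\delta\sigma_i=\sigma_{i-1}\delta$, so $x_1$ commutes with $\sigma_i$. This is the third formula. The same identity gives
\[
\sigma_{n-1}\delta^2=\sigma_{n-1}\delta(\sigma_{n-1}\cdots\sigma_2)\sigma_1
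=\sigma_{n-1}(\sigma_{n-2}\cdots\sigma_1)\delta\sigma_1=\delta^2\sigma_1 .
\]
Hence $\sigma_1$ commutes with $\rho^2\delta^2=x_2x_1$, and the second formula follows from the first. Thus each generator of $G$ conjugates $N$ onto itself. The subgroup $NB$ contains $B$ and $\rho=x_1\delta^{-1}$, so it is $G$.
\end{proof}

\section{Representations}\label{sec:reps}

\subsection{Actions on free groups}

\begin{thm}[Artin \cite{Art}; see {\cite[Theorem 1.31]{KT}}]\label{thm:artin}
The braid group on $n$ strands acts faithfully on the free group with basis $y_1,\dots,y_n$ by
\[
\sigma_i(y_i)=y_{i+1},\qquad \sigma_i(y_{i+1})=y_{i+1}^{-1}y_iy_{i+1},\qquad \sigma_i(y_j)=y_j\quad(j\neq i,i+1).
\]
\end{thm}

The rest of this section concerns only the third point of the theorem. Let $\D$ be a disk with punctures $*,1,\dots,n$ in a row. The group $G$ acts by mapping classes fixing $*$. For $1\le i\le n-1$ the generator $\sigma_i$ is the half twist exchanging $i$ and $i+1$, and $\rho=\sigma_*^2\sigma_1\cdots\sigma_{n-1}$, where $\sigma_*$ is the half twist exchanging $*$ and $1$. The half twists act on the standard loops $y_*,y_1,\dots,y_n$ by Artin's formulas and fix $c=y_*y_1\cdots y_n$.

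We use $c,y_1,\dots,y_n$ as a basis of $\pi_1(\D)$ and define $y_j$ for all $j\in\Z$ by $y_{j+n}=c^{-1}y_jc$. The action then reads
\begin{equation}\label{eq:pi1}
\rho(y_j)=y_{j+1},\qquad
\sigma_i(y_j)=\begin{cases}
y_{j+1}& j\equiv i,\\
y_j^{-1}y_{j-1}y_j& j\equiv i+1,\\
y_j&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{The homological representation}

Define $\phi\colon\pi_1(\D)\to\langle t,q\rangle\cong\Z^2$ by $\phi(y_j)=t$ and $\phi(y_*)=q$, and let $\tilde\D$ be the associated cover. Put $s=\phi(c)^{-1}=q^{-1}t^{-n}$ and $\Lambda=\Z[t^{\pm1},q^{\pm1}]=\Z[t^{\pm1},s^{\pm1}]$. As $G$ preserves $\phi$, each mapping class has a lift fixing the fibre over the base point. This gives a $\Lambda$-linear action on $H_1(\tilde\D)$, the representation called $\rho_{RH}$ in \cite{GTW}.

\begin{lem}\label{lem:homology}
There are classes $\gamma_j\in H_1(\tilde\D)$, $j\in\Z$, such that $\gamma_1,\dots,\gamma_n$ is a $\Lambda$-basis and
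\begin{equation}\label{eq:burau}
\gamma_{j+n}=s^{-1}\gamma_j,\qquad \rho\gamma_j=\gamma_{j+1},\qquad
\sigma_i\gamma_j=\begin{cases}
\gamma_j+\gamma_{j+1}& j\equiv i-1,\\
-t\gamma_j& j\equiv i,\\
\gamma_j+t\gamma_{j-1}& j\equiv i+1,\\
\gamma_j&\text{otherwise.}
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Write $[w]$ for the class of the lift of a loop $w$ in the homology relative to the fibre. Since $\D$ retracts onto a wedge of circles, this relative homology is free over $\Lambda$ on $[c],[y_1],\dots,[y_n]$, and $H_1(\tilde\D)$ is the kernel of the boundary map $[w]\mapsto\phi(w)-1$. Loops being read from right to left, $[ww']=\phi(w')[w]+[w']$, whence
\[
[w^{-1}y_jw]=\phi(w)[y_j]+(1-t)[w].
\]
Put $\gamma_j=[y_{j+1}]-[y_j]$. Taking $w=c$ gives $\gamma_{j+n}=s^{-1}\gamma_j$. Modulo $\gamma_1,\dots,\gamma_{n-1}$, the relative homology is free on $[y_1],[c]$, and $\gamma_n$ becomes $(s^{-1}-1)[y_1]-(t-1)[c]$. This element generates the kernel of the boundary map, because $t-1$ and $s^{-1}-1$ are coprime. So $\gamma_1,\dots,\gamma_n$ is a basis. By \eqref{eq:pi1}, $\sigma_i$ adds $\gamma_j$ to $[y_j]$ and $-t\gamma_j$ to $[y_{j+1}]$ for each $j\equiv i$, and fixes the other $[y_k]$. This gives \eqref{eq:burau}.
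\end{proof}

\section{Action on complexes of modules}\label{sec:action}

\subsection{The algebra $R_n$ and its modules}

Consider the quiver with vertex set $\Z/n\Z$ and arrows $(i|i\pm1)$, with paths concatenated from left to right. The ring $R=R_n$ is its path ring over $\Z$ modulo
\[
(i|i+1|i)=(i|i-1|i),\qquad (i-1|i|i+1)=(i+1|i|i-1)=0.
\]
A $\Z$-basis consists of the idempotents $e_i$, the arrows, and the loops $z_i=(i|i\pm1|i)$. It is graded by $\Z\times\Z/2\Z\times\Z$ as follows:
\begin{align*}
\deg(i|i+1)&=(1,1,0), & \deg(i+1|i)&=(0,1,0)\qquad(1\leq i\leq n-1),\\
\deg(n|1)&=(1,1,1), & \deg(1|n)&=(0,1,-1).
\end{align*}
Modules are finitely generated trigraded left modules, and morphisms preserve degrees. The shifts $\{1\}$, $(1)$, $\langle1\rangle$ raise the three degrees by one, and $[1]$ is the cohomological shift.

The third grading unrolls the cycle into a line. For a module $X$ and $j=i+kn$ with $1\leq i\leq n$, let $X_j$ be the part of $e_iX$ of third degree $-k$. We call it the part of \emph{weight} $j$; it retains the first two gradings. Put $u=\sum_i(i+1|i)$ and $v=\sum_i(i|i+1)$. A module is then the same as a finitely generated abelian group $\bigoplus_{j\in\Z}X_j$, with each $X_j$ graded by $\Z\times\Z/2\Z$, together with maps
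\[
u\colon X_j\to X_{j+1},\qquad v\colon X_j\to X_{j-1},\qquad u^2=v^2=0,\quad uv=vu,
\]
of degrees $(0,1)$ and $(1,1)$.

For $j=i+kn$ as above, put $P_j=Re_i\langle-k\rangle$. This projective module has a generator $p_j$ and a basis $p_j,up_j,vp_j,uvp_j$, of weights $j,j+1,j-1,j$. The arrows generate a nilpotent ideal with quotient $\Z^n$, so every projective module is a direct sum of modules $P_j\{r\}(l)$ with unique multiplicities. Their classes therefore form a $\Z$-basis of the Grothendieck group of $\cat_n$. As in \cite{GTW}, the second grading is decategorified to a sign: $K(\cat_n)$ denotes this group with $[X(1)]=-[X]$ imposed. It is a free $\Lambda$-module on $[P_1],\dots,[P_n]$, where $t$ acts by $\{1\}$ and $s$ by $\langle1\rangle$.

\subsection{The categorical representation}

Let $U_i=Re_i\ot_\Z e_iR$. The generators $\sigma_i$ and $\sigma_i^{-1}$ act by tensoring with the complexes of bimodules
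\[
F_i=\bigl(U_i\xrightarrow{\ \mu\ }R\bigr),\qquad F_i'=\bigl(R\xrightarrow{\ \eta\ }U_i\{-1\}\bigr).
\]
Here $R$ is in cohomological degree $0$, $\mu$ is multiplication, and $\eta(1)$ is the central element
\[
e_i\ot z_i+z_i\ot e_i+(i+1|i)\ot(i|i+1)+(i-1|i)\ot(i|i-1).
\]
In terms of weights,
\begin{equation}\label{eq:U}
U_i\ot_RX=\bigoplus_{j\equiv i}P_j\ot_\Z X_j,\qquad \mu(p_j\ot x)=x.
\end{equation}

The generator $\rho$ acts by relabelling the weights: $(\rho X)_{j+1}=X_j$, with the same $u$ and $v$. In particular $\rho P_j=P_{j+1}$. This is the functor $T_n^\rho\ot_R-$ of \cite{GTW}. Indeed, $T_n^\rho$ is $R$, regraded as $P_2\oplus\dots\oplus P_{n+1}$ and with right action twisted by the rotation of the quiver, so $x\mapsto1\ot x$ is a bijection which commutes with $u,v$ and raises weights by one.

Let $\der_n$ be the bounded derived category of modules. It contains $\cat_n$ as a full triangulated subcategory.

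\begin{prop}\label{prop:action}
\hfill
\begin{itemize}
\item[(i)] These functors define a weak action of $G$ on $\der_n$ by exact autoequivalences, which commute with the grading shifts and preserve $\cat_n$.
\item[(ii)] The map $[P_j]\mapsto\gamma_j$ is an isomorphism of representations $K(\cat_n)\cong H_1(\tilde\D)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The terms of $F_i$ and $F_i'$ are projective on each side, so the functors preserve acyclic complexes and complexes of projectives. The relation $\rho\sigma_i\cong\sigma_{i+1}\rho$ is visible in \eqref{eq:U}. For the other relations we follow \cite{KS} and use Gaussian elimination: an invertible component of a differential can be cancelled, with its source and target, up to homotopy equivalence. We omit the symbol $\ot_R$. The decomposition $e_iRe_i=\Z e_i\oplus\Z z_i$ gives
\[
U_iU_i=Re_i\ot e_iRe_i\ot e_iR=U^e\oplus U^z .
\]

Both $F_iF_i'$ and $F_i'F_i$ have the form
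\[
U_i\longrightarrow R\oplus U^e\{-1\}\oplus U^z\{-1\}\longrightarrow U_i\{-1\}.
\]
Up to sign, the component into $U^z\{-1\}$ is $a\ot b\mapsto a\ot z_i\ot b$, and the component out of $U^e\{-1\}$ is $a\ot e_i\ot b\mapsto a\ot b$. Cancelling both leaves $R$.

If $j\not\equiv i,i\pm1$, then $U_iU_j=0$, so $F_iF_j=(U_i\oplus U_j\to R)$ is symmetric in $i$ and $j$. If $j\equiv i\pm1$, then $F_iF_jF_i$ is
\[
U_iU_jU_i\longrightarrow U_iU_j\oplus U_jU_i\oplus U^e\oplus U^z\longrightarrow U_i\oplus U_j\oplus U_i\longrightarrow R.
\]
The component $U_iU_jU_i\to U^z$ is invertible because $(i|j)(j|i)=z_i$. The summand $U^e\cong U_i$ maps to the next term by $x\mapsto(-x,0,x)$, so cancelling it identifies the two copies of $U_i$. What remains is
\[
U_iU_j\oplus U_jU_i\xrightarrow{\ \mu\ot1-1\ot\mu\ }U_i\oplus U_j\xrightarrow{\ \mu\ }R,
\]
which is again symmetric in $i$ and $j$.

(ii) The parts of $P_j$ of weights $j+1$, $j$, $j-1$ have signed graded ranks $-1$, $1+t$, $-t$. Substituting them in $[\sigma_iP_j]=[P_j]-[U_i\ot_RP_j]$ by means of \eqref{eq:U} gives the last formula of \eqref{eq:burau}. The other two hold because $P_{j+n}=P_j\langle-1\rangle$ and $\rho P_j=P_{j+1}$.
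\end{proof}

\section{Ordered sets and ping-pong}\label{sec:pingpong}

In this section $G$ acts by order-preserving bijections on a partially ordered set $\Omega$. We assume that $\Omega$ contains a chain
\[
\cdots<m_0<d_0<m_1<d_1<m_2<\cdots
\]
with the following properties, for all $j\in\Z$:
\begin{itemize}
\item[(C1)] $\rho m_j=m_{j+1}$ and $\rho d_j=d_{j+1}$;
\item[(C2)] $\sigma_jm_j=m_{j+1}$;
\item[(C3)] $B$ fixes $d_0$.
\end{itemize}

\begin{lem}\label{lem:pingpong}
No nonempty reduced word in the letters $x_1^{\pm1},\dots,x_n^{\pm1}$ fixes any $d_k$. In particular, $N$ is free on $x_1,\dots,x_n$.
\end{lem}

\begin{proof}
We have $\delta d_0=d_0$ by (C3) and $\delta m_1=m_n$ by (C2). Hence $x_1d_0=d_1$ and $x_1m_1=m_{n+1}$. Conjugating by powers of $\rho$, we get
\[
x_jd_{j-1}=d_j,\qquad x_jm_j=m_{j+n}\qquad(j\in\Z).
\]
Write $(\alpha,\beta)=\{\omega\in\Omega:\alpha<\omega<\beta\}$. Since $x_j=x_{j+n}$ preserves the order,
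\begin{equation}\label{eq:intervals}
x_j\,(m_j,d_{j+n-1})=(m_{j+n},d_{j+n}),\qquad x_j^{-1}(d_j,m_{j+n})=(d_{j-1},m_j).
\end{equation}
Attach to the letters the sets
\[
\Omega(x_i)=\bigcup_{j\equiv i}(m_j,d_j),\qquad \Omega(x_i^{-1})=\bigcup_{j\equiv i}(d_{j-1},m_j),
\]
none of which contains any $d_k$. The intervals $(m_j,d_{j+n-1})$ with $j\equiv i$ cover all these $2n$ sets except $\Omega(x_i^{-1})$, and contain all $d_k$ with $k\not\equiv i-1$. The intervals $(d_j,m_{j+n})$ with $j\equiv i$ cover all of them except $\Omega(x_i)$, and contain all $d_k$ with $k\not\equiv i$. So \eqref{eq:intervals} gives two rules:
\begin{itemize}
\item[(a)] $a\,\Omega(a')\subseteq\Omega(a)$ for all letters $a,a'$ with $a'\neq a^{-1}$;
\item[(b)] $x_{k+1}d_k=d_{k+1}$ and $x_k^{-1}d_k=d_{k-1}$, while every other letter $a$ sends $d_k$ into $\Omega(a)$.
\end{itemize}

Apply a nonempty reduced word to $d_k$, one letter at a time. If the point ever leaves the set $\{d_j:j\in\Z\}$, then by (b) and (a) it never comes back. Otherwise its index changes by $\pm1$ at each step. By (b), two consecutive steps in opposite directions use mutually inverse letters. So all steps have the same direction, and again the point does not return to $d_k$.
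\end{proof}

\begin{prop}\label{prop:criterion}
An element $g\in G$ which fixes every $d_j$ is trivial.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:conj}, $g=wb$ with $w\in N$ and $b\in B$. Then $wd_0=gd_0=d_0$, so $w=1$ by Lemma~\ref{lem:pingpong}, and $g\in B$. The element $x_j^{-1}gx_jg^{-1}$ of $N$ fixes $d_{j-1}$, so it is trivial too. Thus $g$ centralizes $N$. By Lemma~\ref{lem:conj}, conjugation by $\sigma_1,\dots,\sigma_{n-1}$ acts on the free basis $x_1^{-1},\dots,x_n^{-1}$ of $N$ by the formulas of Theorem~\ref{thm:artin}. A word in these generators representing $g$ is therefore trivial in the braid group on $n$ strands, and hence in $G$.
\end{proof}

\section{Ordering complexes of modules}\label{sec:order}

It remains to find such a chain from the action on $\der_n$.

\subsection{A preorder on the derived category}

An object of $\der_n$ is \emph{perfect} if it is isomorphic to an object of $\cat_n$. By a \emph{translate} of $Y$ we mean an object $Y[k](l)$; translation does not change weights. Define
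\[
X\preceq Y\iff\text{some morphism from $X$ to a translate of $Y$ has a perfect cone.}
\]
By the octahedral axiom, if two of the morphisms $f$, $f'$, $f'f$ have perfect cones, then so does the third. Hence $\preceq$ is a preorder. It is $G$-invariant by Proposition~\ref{prop:action}(i). We shall also use that
\begin{equation}\label{eq:hom}
\Hom_{\der_n}\bigl(P_j\{r\}(l),X[k]\bigr)\ \text{ is the component of degree $(r,l)$ of }H^k(X)_j .
\end{equation}

Put $M_j=P_j/uP_j$. This module has basis $p_j,vp_j$, of weights $j$ and $j-1$, and $\rho M_j=M_{j+1}$. The submodule $uP_j$ has basis $up_j,vup_j$, so there is an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow M_{j+1}(1)\longrightarrow P_j\longrightarrow M_j\longrightarrow0 .
\end{equation}
Its connecting morphism $\partial_j\colon M_j\to M_{j+1}[1](1)$ has the perfect cone $P_j[1]$.

\begin{lem}\label{lem:M}
\hfill
\begin{itemize}
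\item[(i)] $\sigma_jM_j\cong M_{j+1}[1](1)$, and $\sigma_iM_j\cong M_j$ if $i\not\equiv j,j-1$.
\item[(ii)] $M_j\preceq M_{j+1}$, but $M_{j+1}\not\preceq M_j$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{eq:U}, $\sigma_jM_j$ is the cone of $P_j\to M_j$, and $U_i\ot_RM_j=0$ if $i\not\equiv j,j-1$.

(ii) The first relation is given by $\partial_j$. Splicing the sequences \eqref{eq:ses} gives a projective resolution
\[
\cdots\longrightarrow P_{j+3}(2)\longrightarrow P_{j+2}(1)\longrightarrow P_{j+1}
\]
of $M_{j+1}$. Since $M_j$ has no weight greater than $j$, every morphism from $M_{j+1}$ to a translate of $M_j$ is zero. Its cone $C$ thus has $M_{j+1}[1]$ as a direct summand. For $k\geq0$, the resolution gives a nonzero morphism $M_{j+1}\to S[k]$, where $S\cong\Z$ is the quotient of $P_{j+k+1}(k)$ by the images of $u$ and $v$. But a perfect object has, for large $k$, no nonzero morphism to $S[k]$ for any module $S$. So $C$ is not perfect.
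\end{proof}

Let $\V_j$ be the class of objects $Z$ such that $M_j\preceq Z$ and the cohomology of $Z$ vanishes in weights less than $j$. Then $M_{j+1}\in\V_j$ and $\rho\V_j=\V_{j+1}$.

\begin{lem}\label{lem:V}
The class $\V_0$ is stable under $B$.
\end{lem}

\begin{proof}
Let $Z\in\V_0$ and $h=\sigma_i^{\pm1}$ with $1\leq i\leq n-1$. By \eqref{eq:U}, the cohomology of $U_i\ot_RZ$ is $\bigoplus_{j\equiv i}P_j\ot H^*(Z)_j$. Only indices $j\geq1$ contribute, so it has no negative weight. By the long exact sequence, neither has the cohomology of $hZ$.

Next, $M_{-1}\preceq hM_0$ by Lemma~\ref{lem:M}. Indeed, if $i\neq n-1$ then $hM_0\cong M_0$. If $i=n-1$, then $\sigma_i^{-1}M_0$ is a translate of $M_{-1}$, and $M_{-1}\preceq\sigma_iM_{-1}\preceq\sigma_iM_0$.

Hence $M_{-1}\preceq hM_0\preceq hZ$. Choose $f\colon M_{-1}\to Z'$ with perfect cone, where $Z'$ is a translate of $hZ$. By the first paragraph and \eqref{eq:hom}, $\Hom(P_{-1},Z')=0$. The triangle of \eqref{eq:ses} then shows that $f=f'\partial_{-1}$ for some $f'\colon M_0[1](1)\to Z'$. As $f$ and $\partial_{-1}$ have perfect cones, so does $f'$. Thus $M_0\preceq hZ$.
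\end{proof}

\subsection{The chain and faithfulness}

Let $\Omega$ be the set of all sets of isomorphism classes of objects of $\der_n$, ordered by inclusion. The group $G$ acts on it preserving the order. Put
\[
m_j=\{X: X\preceq M_j\},\qquad d_j=\{X: X\preceq Z\text{ for all }Z\in\V_j\}.
\]

\begin{prop}\label{prop:chain}
We have $m_j\subsetneq d_j\subsetneq m_{j+1}$ for all $j$, and \textup{(C1)--(C3)} hold.
\end{prop}

\begin{proof}
Property (C1) is clear, (C2) follows from Lemma~\ref{lem:M}(i), and (C3) from Lemma~\ref{lem:V}. We have $m_0\subseteq d_0$ by transitivity, and $d_0\subseteq m_1$ because $M_1\in\V_0$. By Lemma~\ref{lem:M}(ii), $\sigma_{n-1}^{-1}m_0=m_{-1}\neq m_0$ and $\sigma_1m_1=m_2\neq m_1$. Since $B$ fixes $d_0$, both inclusions are strict. Now apply $\rho^j$.
\end{proof}

\begin{rem}
The following picture motivates the definitions, but is not used. Place the puncture $*$ at the centre of $\D$ and the others around it. Then $m_j$ stands for the radius from $*$ to the puncture $j$, and $d_j$ for the radius from $*$ to the boundary between $j$ and $j+1$. The order is the one in which arcs leave $*$, unrolled from a circle to a line.
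\end{rem}

Together with Proposition~\ref{prop:action}, the next statement proves the theorem of the introduction.

\begin{thm}
If $g\in G$ satisfies $gP_i\cong P_i$ in $\cat_n$ for $i=1,\dots,n$, then $g=1$. In particular, the action of $G$ on $\cat_n$ is faithful.
\end{thm}

\begin{proof}
Since $g$ commutes with the shifts, we can choose an isomorphism $gP\cong P$ for every $P=P_j\{r\}(l)$. For $X\in\der_n$ we obtain
\[
\Hom(P,X[k])\cong\Hom(gP,gX[k])\cong\Hom(P,gX[k]).
\]
By \eqref{eq:hom}, this identifies the homogeneous components of $H^*(X)$ with those of $H^*(gX)$. On each component, $u$ and $v$ act by composition with a generator of an infinite cyclic group $\Hom(P',P)$ between two such projectives. The equivalence $g$ preserves this generator up to sign, so the identifications respect $u$ and $v$ up to signs.

The module $M_j$ consists of two copies of $\Z$, with $u=0$ and with $v$ an isomorphism from one onto the other. This description is insensitive to signs, so $gM_j\cong M_j$. Therefore each of the two conditions defining $\V_j$ holds for $Z$ if and only if it holds for $gZ$. It follows that $g$ fixes every $d_j$, and $g=1$ by Propositions~\ref{prop:chain} and~\ref{prop:criterion}.
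\end{proof}

\begin{thebibliography}{FGRRW}

\bibitem[Art]{Art} E.~Artin, \emph{Theory of braids}, Ann. of Math. \textbf{48} (1947), 101--126.

\bibitem[AGW]{AGW} D.~Auroux, J.~E.~Grigsby and S.~M.~Wehrli, \emph{On Khovanov--Seidel quiver algebras and bordered Floer homology}, arXiv:1107.2841.

\bibitem[Bir]{Bir} J.~S.~Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton University Press, 1974.

\bibitem[BT]{BT} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. \textbf{351} (2011), 1005--1017.

\bibitem[CP]{CP} J.~Crisp and L.~Paris, \emph{Artin groups of type $B$ and $D$}, Adv. Geom. \textbf{5} (2005), 607--636.

\bibitem[FGRRW]{FGRRW} R.~Fenn, M.~T.~Greene, D.~Rolfsen, C.~Rourke and B.~Wiest, \emph{Ordering the braid groups}, Pacific J. Math. \textbf{191} (1999), 49--74.

\bibitem[GTW]{GTW} A.~Gadbled, A.-L.~Thiel and E.~Wagner, \emph{Categorical action of the extended braid group of affine type $A$}, arXiv:1504.07596.

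\bibitem[HN]{HN} E.~Heng and K.~S.~Nge, \emph{Curves in the disc, the type $B$ braid group, and a type $B$ zigzag algebra}, Quantum Topol. \textbf{15} (2024), 337--417.

\bibitem[IUU]{IUU} A.~Ishii, K.~Ueda and H.~Uehara, \emph{Stability conditions on $A_n$-singularities}, J. Differential Geom. \textbf{84} (2010), 87--126.

\bibitem[KT]{KT} C.~Kassel and V.~Turaev, \emph{Braid groups}, Graduate Texts in Mathematics 247, Springer, 2008.

\bibitem[Kea]{Kea} A.~Keating, \emph{Dehn twists and free subgroups of symplectic mapping class groups}, J. Topol. \textbf{7} (2014), 436--474.

\bibitem[KS]{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. \textbf{15} (2002), 203--271.

\bibitem[Lic]{Lic} A.~M.~Licata, \emph{On the 2-linearity of the free group}, arXiv:1606.06444.

\bibitem[LQ]{LQ} A.~M.~Licata and H.~Queffelec, \emph{Braid groups of type ADE, Garside monoids, and the categorified root lattice}, arXiv:1703.06011.

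\bibitem[Lon]{Lon} D.~D.~Long, \emph{A note on the normal subgroups of mapping class groups}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 79--87.

\bibitem[NV]{NV} A.~Nordskova and Y.~Volkov, \emph{Faithful actions of braid groups by twists along ADE-configurations of spherical objects}, arXiv:1910.02401.

\bibitem[OAI]{OAI} OpenAI, \emph{Parabolic intersections in Artin groups}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Que]{Que} H.~Queffelec, \emph{Khovanov--Seidel braid representation}, arXiv:2405.14298.

\bibitem[SW]{SW} H.~Short and B.~Wiest, \emph{Orderings of mapping class groups after Thurston}, Enseign. Math. \textbf{46} (2000), 279--312.

\end{thebibliography}

\end{document}
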